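\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4}

\begin{document}

\title{Exact Vortex Lattices of Paired Fermions in the Hofstadter-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the vortex lattice of attractive spin-$1/2$ fermions on a square lattice with flux $p/q$ by minimizing the BCS energy over order parameters of arbitrary period. For every rational flux and every attraction, the dilute superfluid condenses in one multiplet of $d=q/\gcd(2,q)$ pair states, whose quartic couplings are all positive. For $q=3,4,6$ with any hopping, and for every $p/q$ with sufficiently anisotropic hopping, we prove that on a finite interval of densities the ground states are explicit Bravais lattices, with degeneracy $d$ or $2d$. For flux $1/3$ we also obtain the weak-coupling Ginzburg-Landau theory in closed form as a function of filling. It shows that the vortex rows turn from the diagonals to the axes of the lattice as the bands fill.
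\end{abstract}
\maketitle

Laser-assisted tunneling gives neutral atoms a flux $n_{\text{B}}=p/q$ of order one per plaquette, with separately tunable hopping along the two axes \cite{exp}. The single-particle states then form Hofstadter bands \cite{Hofstadter}, and the magnetic translations do not commute \cite{Zak}. A paired superfluid in such bands has to break translation symmetry. Which pattern it chooses is a question of energetics.

Zhai, Umucal\i lar and Oktel \cite{ZUO} formulated the BCS theory of this attractive Hofstadter-Hubbard (HH) model. They restricted the pair momenta so that the order parameter has a $q\times q$ cell, and found vortex lattices numerically for $n_{\text{B}}=1/3$ and $1/4$. Later calculations mapped the transition line for a finite set of pair momenta \cite{UI} and found stripes along a lattice axis in finite samples \cite{Iskin}. Shaffer, Wang and Santos \cite{SWS} classified the representations carried by the pairs, which have dimension $d=q/\gcd(2,q)$, and analyzed the Ginzburg-Landau (GL) theory allowed by symmetry. Related GL theories and numerical patterns are known for bosons \cite{Balents,Powell}. Recent exact results concern other systems, namely flat bands with designed interactions \cite{WWS} and continuum condensates \cite{continuum}. To our knowledge, no vortex lattice has been shown to be the global minimum of the BCS energy of the HH model, at any flux.

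In this letter we give such a proof. It rests on the observation that the dilute pairing problem, although complex in real space, has only positive amplitudes in the basis of position along $x$ and momentum along $y$. We take $q\geq3$ and obtain the following results.

({\bf 1}): For every $p/q$ and every attraction, the zero-temperature instability of the vacuum occurs in exactly one $d$-dimensional multiplet of $d\times d$ periodic pair fields. All other pair momenta are strictly less favorable.

({\bf 2}): Every quartic coupling within this multiplet that momentum conservation allows is positive. As a result, stripes along an axis never minimize the quartic energy.

({\bf 3}): We minimize the quartic energy exactly in two cases: (A) $q=3,4,6$, with arbitrary hopping and attraction; (B) any $p/q$ and any attraction, with $t_x/t_y$ below a positive threshold. The minimizers are given by one formula, Eq.~(\ref{chirp}).

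({\bf 4}): In both cases these vortex lattices are the only ground states of the full BCS energy, among order parameters of all periods, on an interval of densities that does not depend on the period. For all other fluxes and hoppings, the $d\times d$ cell gives the exact energy through second order in the density.

({\bf 5}): For $n_{\text{B}}=1/3$ and weak coupling, we evaluate the GL coefficients on the $3\times3$ cell at general filling. The six diagonal lattices of Ref.~\cite{ZUO} give way to six axial ones on both sides of each band gap.

{\it The Model:} Both spin components move with the Hamiltonian
\begin{align}
(h\psi)(x,y)=&-t_x\sum_\pm\psi(x\pm1,y)\nonumber\\
&-t_y\sum_\pm e^{\pm2\pi in_{\text{B}}x}\psi(x,y\mp1),
\end{align}
where $t_x,t_y>0$, and interact with on-site strength $U=-g<0$. Put $\xi=h-\mu$. As in Ref.~\cite{ZUO}, we decouple the interaction in the pairing channel only. The energy per site at $T=0$ is
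\begin{equation}
\mathcal E=\frac{\langle|\Delta|^2\rangle}{g}+\text{tr}\,\xi-\frac12\text{tr}|H|,\quad
H=\begin{pmatrix}\xi&\Delta\\ \bar\Delta&-\bar\xi\end{pmatrix}.
\end{equation}
Here $\langle\cdot\rangle$ is a spatial average, tr is the trace per site on the infinite lattice, and a bar denotes complex conjugation. Inner products are also taken per site. A {\it ground state} is a minimizer of $\mathcal E$ among fields of period $Ld$ in both directions, for any $L\geq1$. Positive constants $c,C$ may depend on $n_{\text{B}},t_x,t_y,g$, but never on $L$.

The energy is invariant under global phase changes, inversion, the mirror $\Delta\to\bar\Delta(x,-y)$, and the translations
\begin{equation}
T_x\Delta=e^{4\pi in_{\text{B}}y}\Delta(x-1,y),\quad T_y\Delta=\Delta(x,y-1).
\end{equation}
Note that $T_x^d$ is an ordinary shift. The {\it exchange} $\Delta\to e^{4\pi in_{\text{B}}xy}\bar\Delta(y,x)$ maps the model to the one with $t_x$ and $t_y$ interchanged.

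For points ({\bf 1})--({\bf 4}), $\mu$ lies below the spectrum of $h$, so $\xi\geq\xi_0>0$. Then $\{\sigma_3,H\}\geq2\xi_0$, and hence $|H|\geq\xi_0$ for every $\Delta$. Write the projector on the negative spectrum of $H$ as
\begin{equation}
\Gamma=\begin{pmatrix}\gamma&-\alpha\\-\alpha^\dag&1-\tilde\gamma\end{pmatrix}.
\end{equation}
A ground state obeys $\Delta({\bf r})=g\alpha({\bf r},{\bf r})$, so $|\Delta|\leq g/2$. For bounded $\Delta$ the gap has two consequences.

First, the theory is {\it local}. By the Combes-Thomas estimate \cite{CT}, the resolvent of $H$ decays exponentially on a contour around the negative spectrum. Thus the derivatives of $\Gamma({\bf r},{\bf r}')$ and of the energy density with respect to $\Delta({\bf r}_1),\dots,\Delta({\bf r}_j)$ decay exponentially in the diameter of the set of sites involved.

Second, $X=\Gamma\sigma_3\Gamma$ obeys $\{X,|H|\}\leq-2\xi_0\Gamma$, which gives $X\leq-c\Gamma$. Treating $1-\Gamma$ in the same way, we get
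\begin{equation}
\|\gamma\|,\ \|\tilde\gamma\|\leq(1-c)/2.\label{half}
\end{equation}
Since $\Gamma^2=\Gamma$, it follows that $\gamma=(1-\sqrt{1-4\alpha\alpha^\dag})/2=\sum_{n\geq1}c_n(\alpha\alpha^\dag)^n$, with $c_n>0$ and $c_1=c_2=1$, and likewise for $\tilde\gamma$. The variational principle for $\Gamma$ becomes
\begin{align}
\mathcal E&=\frac{\langle|\Delta|^2\rangle}{g}+\min_\alpha\Big[\sum_nc_nB_n-2\,\text{Re}\,\text{tr}\,\bar\Delta\alpha\Big],\label{var}\\
B_n&=\text{tr}\,\xi(\alpha\alpha^\dag)^n+\text{tr}\,\bar\xi(\alpha^\dag\alpha)^n\geq0.\nonumber
\end{align}
This is the usual form of BCS theory on the molecular side \cite{HS}. To first order $\alpha=\mathcal L\Delta\equiv\int_0^\infty ds\,e^{-s\xi}\Delta e^{-s\bar\xi}$. Therefore
\begin{align}
&\mathcal E=\langle\Delta,A\Delta\rangle+N(\Delta),\qquad A=1/g-K,\\
&K({\bf r},{\bf r}')=\int_0^\infty ds\,[e^{-s\xi}({\bf r},{\bf r}')]^2,\nonumber
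\end{align}
with $N=B_2(\mathcal L\Delta)+O(\Delta^6)$. The gap equation is $A\Delta+N'(\Delta)=0$, where $N'(\Delta)({\bf r})=K\Delta({\bf r})-\alpha({\bf r},{\bf r})$.

{\it The Pair Multiplet:} At momentum $k$ along $y$, $\xi$ becomes a chain $\xi_k$ with hopping $-t_x$ and a real potential. All entries of $e^{-s\xi_k}$ are therefore positive. At pair momentum $Q$ along $y$, the kernel $K$ becomes
\begin{equation}
K_Q(x,x')=\int_0^\infty\! ds\!\int\!\frac{dk}{2\pi}\,e^{-s\xi_k}(x,x')\,e^{-s\xi_{Q-k}}(x,x').
\end{equation}
It is positive and symmetric, and $K_{Q+4\pi n_{\text{B}}}(x+1,x'+1)=K_Q(x,x')$.

Let $\lambda(\theta_x,\theta_y)$ be the largest eigenvalue of $K$ on fields that acquire phases $\theta_x,\theta_y\in[-\pi,\pi]$ under shifts by $d$. These fields split into $d$ sectors with $e^{iQd}=e^{i\theta_y}$, which $T_x$ permutes cyclically. By the Perron-Frobenius theorem, at $\theta_x=0$ each sector has a simple top eigenvalue $\lambda(0,\theta_y)$, with a positive periodic eigenvector $f$. For a vector $\psi=f\phi$ with any $\theta_x$,
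\begin{align}
&\langle\psi,[\lambda(0,\theta_y)-K_Q]\psi\rangle\nonumber\\
&=\tfrac12\Big\langle\sum_{x'}K_Q(x,x')f(x)f(x')|\phi(x)-\phi(x')|^2\Big\rangle.
\end{align}
Keeping only $x'=x\pm1$ gives $\lambda(\theta_x,\theta_y)\leq\lambda(0,\theta_y)-c\theta_x^2$. The gauge factor in the exchange map has period $d$, so the same bound holds with $x$ and $y$ interchanged. Applying the two bounds in turn,
\begin{equation}
\lambda(\theta)\leq\lambda-c|\theta|^2,\qquad\lambda\equiv\lambda(0,0).\label{top}
\end{equation}
The eigenspace $\mathcal W$ of $\lambda$ has the orthonormal basis
\begin{equation}
\Psi_l=f(x-l)\,e^{4\pi in_{\text{B}}ly},\qquad l\in\mathbb Z_d,\label{basis}
\end{equation}
with $f>0$ even and $d$-periodic. This proves ({\bf 1}). For even $q$ it selects one of the four representations of Ref.~\cite{SWS}, and the cell has a quarter of the area used in Ref.~\cite{ZUO}.

The eigenvalue $\lambda$ increases with $\mu$ and vanishes as $\mu\to-\infty$. It diverges at the band bottom. Indeed, the Bloch states at a minimum $\pm{\bf k}_0$ are positive functions of $x$ times plane waves in $y$, so their product gives the divergent two-dimensional Cooper integral. For every $g$ there is thus a unique $\mu_c$ below the band with $\lambda=1/g$, and $2\mu_c$ is the two-body ground energy. Our small parameter is
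\begin{equation}
\delta=\lambda-1/g,
\end{equation}
which is of the order of $\mu-\mu_c$ and of the density.

We shall need Eq.~(\ref{top}) in real space. Divide the lattice into $d\times d$ cells ${\bf R}$. Let $\nabla_a$ be the difference between neighboring cells in direction $a$, and let $\Pi_\perp$ project each cell onto $\mathcal W^\perp$. Near $\theta=0$ the top $d$ bands of $K$ are separated from the rest, and their projector varies by $O(\theta)$. Together with Eq.~(\ref{top}) this gives
\begin{equation}
\langle\Delta,(A+\delta)\Delta\rangle\geq c\langle|\nabla\Delta|^2+|\Pi_\perp\Delta|^2\rangle.\label{coercive}
\end{equation}

{\it Ginzburg-Landau Couplings:} We identify $\eta\in\mathbb C^d$ with the field $\Delta=\sum_l\eta_l\Psi_l$. Since $\alpha=\mathcal L\Delta$ solves $\xi\alpha+\alpha\bar\xi=\Delta$, the quartic energy is
\begin{align}
b(\eta)&=B_2(\alpha)=\text{tr}\,\Delta\alpha^\dag\alpha\alpha^\dag\nonumber\\
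&=\sum_{m,n\in\mathbb Z_d}\beta(m,n)\sum_l\eta_{l+m}\bar\eta_l\,\eta_{l+n}\bar\eta_{l+m+n}.\label{quartic}
\end{align}
In the $(x,k)$ basis, $\Psi_l$ multiplies by $f(x-l)>0$ and shifts $k$ by $4\pi n_{\text{B}}l$. The operators $e^{-s\xi}$ and $e^{-s\bar\xi}$ conserve $k$ and have positive entries. Every contribution to the trace that conserves momentum is then positive, so
\begin{equation}
\beta(m,n)>0\quad\text{for all }m,n.\label{positive}
\end{equation}
Because $b$ is real, we may take $\beta$ even in each argument. The GL argument of Ref.~\cite{ZUO} assumes this sign for $q=3,4$.

A state invariant under $T_x$ has, up to a translation, all $\eta_l$ equal. By Eq.~(\ref{positive}), multiplying the $\eta_l$ by phases that are not linear in $l$ strictly lowers $b$. By the exchange map, a state invariant under $T_y$, which has a single pair momentum, is not a minimizer either. This proves ({\bf 2}).

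{\it Vortex Configuration:} We now show that in cases (A) and (B) the minimizers of $b$ on the unit sphere are, up to a global phase,
\begin{equation}
\eta_l=\frac{e^{i(\chi l^2/2+\vartheta l)}}{\sqrt d},\qquad\chi=\pm\frac{2\pi}{d}\Big\lfloor\frac d2\Big\rfloor.\label{chirp}
\end{equation}
Here $\vartheta$ takes the $d$ values for which $\eta_l$ is periodic. We also show that these minima are nondegenerate transverse to the global phase. The two signs give the same set when $d$ is even, so there are $d$ minimizers for even $d$ and $2d$ for odd $d$.

In case (A), $d=2$ or $3$. Define
\begin{equation}
C_\eta(m,j)=\sum_le^{2\pi ij(l-m)/d}\,\bar\eta_l\eta_{l+m}.\label{char}
\end{equation}
The sum over $l$ in Eq.~(\ref{quartic}) is an autocorrelation of $\bar\eta_l\eta_{l+m}$, so $b$ is a linear combination of the $|C_\eta(m,j)|^2$. The nonzero points of $\mathbb Z_d^2$ form $d+1$ classes $\pm(m,j)$: two axes, and one or two diagonals. Let $P_\ell=|C_\eta(m,j)|^2$ for the class $\ell$. Parseval's identity gives $\sum_\ell P_\ell=1$. Moreover $P_\ell=1$ exactly when $\eta$ is invariant, up to a phase, under a translation along the corresponding axis or diagonal. If $b_\ell$ is the energy of such a state, then
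\begin{equation}
b(\eta)=\sum_\ell b_\ell P_\ell(\eta).\label{lines}
\end{equation}
The diagonals have a common energy $b_D$, by the mirror symmetry. Diagonal states have uniform $|\eta_l|$ and nonlinear phases, so Eq.~(\ref{positive}) gives $b_D<b_x$. The exchange map gives $b_D<b_y$. Hence
\begin{equation}
b-b_D=(b_x-b_D)|C_\eta(1,0)|^2+(b_y-b_D)|C_\eta(0,1)|^2
\end{equation}
with positive coefficients.

The condition $C_\eta(0,1)=0$ makes all $|\eta_l|$ equal. For $d=2$, $C_\eta(1,0)=0$ then fixes the relative phase to $\pm\pi/2$. For $d=3$ it requires the three phase factors $3\bar\eta_l\eta_{l+1}$ to sum to zero. Their product is one, so they are the cube roots of unity in some order. These are the states (\ref{chirp}). A change of the moduli changes $C_\eta(0,1)$ at first order, and a change of the relative phases changes $C_\eta(1,0)$ at first order. The minima are thus nondegenerate.

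In case (B) we may assume $d\geq3$, and we let $t_x\to0$ at fixed $t_y$ and $g$. At $t_x=0$ the kernel $K_0$ is diagonal, with entries $[4\mu^2-16t_y^2\cos^2(2\pi n_{\text{B}}x)]^{-1/2}$. Their only maximum modulo $d$ is at $x=0$. Let $|x|$ denote the distance from $0$ in $\mathbb Z_d$. Each fermion hop along $x$ costs a factor $t_x$, so perturbation theory gives
\begin{equation}
f(x)=O(t_x^{2|x|}),\quad(\mathcal L\Psi_l)(x,x')=O(t_x^{|x-l|+|x'-l|}).
\end{equation}
In the trace (\ref{quartic}) each of the four $x$ indices is shared by two neighboring factors. The triangle inequality then gives $\beta(m,n)=O(t_x^{2|m|+2|n|})$. Also $\beta(0,0)\geq c$ and $\beta(1,1)\geq ct_x^4$, as one sees by keeping only the positive term in which all four indices equal $l+m$.

Write $\eta_l=\sqrt{\rho_l}\,e^{i\varphi_l}$ and $\chi_l=\varphi_{l+1}-2\varphi_l+\varphi_{l-1}$. Then
\begin{equation}
b=b_0(\rho)+4\beta(1,1)\sum_l\rho_l\sqrt{\rho_{l-1}\rho_{l+1}}\cos\chi_l+O(t_x^6).
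\end{equation}
The terms with $m=0$ or $n=0$ make up $b_0$. This is a translation-invariant quadratic form in $\rho$, equal to $\beta(0,0)\sum_l\rho_l^2+O(t_x^2)$, so it is strictly convex and smallest at uniform $\rho$. A minimizer of $b$ therefore has $\rho_l=1/d+O(t_x^2)$. Its phases approach a minimizer of $\sum_l\cos\chi_l$ under the constraint $\sum_l\chi_l\in2\pi\mathbb Z$.

For even $d$ that minimum is at $\chi_l=\pi$. For odd $d$, a stationary point has equal $\sin\chi_l$. If the cosines do not all have the same sign, their sum is at least $2-d$. This exceeds the value $-d\cos(\pi/d)$ of the best uniform choices, $\chi_l=\pi\pm\pi/d$. Each choice of the $\chi_l$ leaves $d$ choices of the relative phases, and we arrive at Eq.~(\ref{chirp}).

It remains to see that the corrections do not move these points. Each is an eigenvector of $T_xT_y^s$, where
\begin{equation}
2n_{\text{B}}s\equiv-\chi/2\pi\pmod 1.\label{slope}
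\end{equation}
This symmetry has a simple spectrum on $\mathcal W$. Its eigenvectors are therefore exact stationary points of $b$. In a fixed neighborhood of each, the Hessian is at least $c$ in the moduli and at least $ct_x^4$ in the relative phases, with mixed entries $O(t_x^4)$. So $b$ is strictly convex there, which proves ({\bf 3}).

The states (\ref{chirp}) are Bravais lattices generated by $(1,s)$ and $(0,d)$, with $d$ sites per primitive cell. Table~\ref{examples} lists examples. For $n_{\text{B}}=1/3$ they are the six states found numerically in Ref.~\cite{ZUO}. For $n_{\text{B}}=1/4$ they are the two checkerboards with uniform $|\Delta|$ familiar from the fully frustrated XY model \cite{TJ}. For even $d$ the phases $1,i,1,i,\dots$ are those of the triangular Abrikosov lattice \cite{KRA}.

\begin{table}[tbp]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n_{\text{B}}$&$1/3$&$1/4$&$1/6$&$1/5$&$2/5$&$1/7$&$1/8$\\ \hline
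$d$&3&2&3&5&5&7&4\\ \hline
$s$&$\pm1$&$1$&$\pm1$&$\pm1$&$\pm2$&$\pm2$&$2$\\ \hline
degeneracy&6&2&6&10&10&14&4\\ \hline
case&A&A&A&B&B&B&B\\ \hline
\end{tabular}
\caption{Vortex lattices of the dilute superfluid, with lattice vectors $(1,s)$ and $(0,d)$. Case A holds for all $t_x/t_y$ and case B for small $t_x/t_y$, in both cases for any $U<0$.\label{examples}}
\end{table}

{\it Global Minimality:} The GL expansion by itself does not exclude large amplitudes, slow modulations, domain walls or extra vortices. We exclude them in three steps.

The first step is the bound
\begin{equation}
\sup_{\bf r}|\Delta({\bf r})|^4\leq C\delta\label{sup}
\end{equation}
for every ground state with small $\delta>0$. Begin with a finitely supported field, $|\Delta|\leq g/2$, and use ordinary traces and sums. Stationarity of Eq.~(\ref{var}) under rescaling of $\alpha$ gives
\begin{equation}
\text{Re}\,\text{tr}\,\bar\Delta\alpha=\sum_nnc_nB_n\geq B_1+2B_2.
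\end{equation}
Since $B_1=\text{tr}\,\alpha^\dag\mathcal L^{-1}\alpha$, the Schwarz inequality gives $2\,\text{Re}\,\text{tr}\,\bar\Delta\alpha\leq\langle\Delta,K\Delta\rangle+B_1$. Subtracting,
\begin{equation}
\text{Re}\langle\Delta,N'(\Delta)\rangle\geq2B_2\geq4\xi_0\|\alpha\|_4^4\geq c\sum_{\bf r}|\Delta|^4,\label{mono}
\end{equation}
where $\|\cdot\|_4$ is the Schatten norm. The last inequality follows from Eq.~(\ref{half}) and the identity $\Delta=\xi\alpha+\alpha\bar\xi+\gamma\Delta+\Delta\tilde\gamma$, which is a block of $[H,\Gamma]=0$.

Now let $\Delta$ be a ground state, and let $\varrho_{\bf r}=e^{-\kappa|{\bf r}-{\bf r}_0|}$ with small $\kappa$. Apply Eq.~(\ref{mono}) to the restriction of $\Delta$ to the disk $\{\varrho>s\}$, and integrate over $0<s<1$. By locality, the restriction changes $N'({\bf r})$ by terms cubic in $|\Delta|$, each containing a site ${\bf r}'$ outside the disk, with exponentially decaying coefficients. The integration over $s$ gives each term a weight at most $\kappa|{\bf r}-{\bf r}'|\varrho_{\bf r}$. Hence
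\begin{equation}
\text{Re}\sum\varrho\,\bar\Delta N'(\Delta)\geq(c-C\kappa)\sum\varrho|\Delta|^4.
\end{equation}
Next, $\text{Re}\sum\varrho\,\bar\Delta A\Delta$ differs from $\langle\sqrt\varrho\Delta,A\sqrt\varrho\Delta\rangle$ by terms carrying a factor $(\sqrt{\varrho_{\bf r}}-\sqrt{\varrho_{{\bf r}'}})^2$. It is therefore at least $-(\delta+C\kappa^2)\sum\varrho|\Delta|^2$. The gap equation and the Schwarz inequality now give
\begin{equation}
|\Delta({\bf r}_0)|^4\leq\sum\varrho|\Delta|^4\leq C(\delta+\kappa^2)^2/\kappa^2.
\end{equation}
Choosing $\kappa=\sqrt\delta$ proves Eq.~(\ref{sup}). For $\delta\leq0$ the term $\delta$ can be dropped, and $\kappa\to0$ gives $\Delta=0$. The transition at $\mu_c$ is thus continuous.

The second step is a gradient expansion with a controlled remainder. For small $\eta\in\mathcal W$, the implicit function theorem gives a unique small $d$-periodic field $w(\eta)\in\mathcal W^\perp$ with $\Pi_\perp[Aw+N'(\eta+w)]=0$. It is of order $|\eta|^3$ and respects all symmetries. The energy of the periodic field $\eta+w(\eta)$ is
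\begin{equation}
V(\eta)=-\delta|\eta|^2+b(\eta)+O(|\eta|^6).
\end{equation}
Decompose any field obeying Eq.~(\ref{sup}), cell by cell, as $\Delta_{\bf R}=\eta_{\bf R}+w(\eta_{\bf R})+\zeta_{\bf R}$ with $\zeta_{\bf R}\in\mathcal W^\perp$. Then
\begin{align}
\mathcal E={}&\langle\eta+\zeta,A(\eta+\zeta)\rangle+\mathcal G(\eta)\nonumber\\
&+2\,\text{Re}\langle\zeta,Aw+N'(\eta+w)\rangle+O(\sqrt\delta\langle|\zeta|^2\rangle),\label{split}
\end{align}
where $\mathcal G=\mathcal E(\eta+w)-\langle\eta,A\eta\rangle$ has a local density of fourth order in $\eta$. By Eq.~(\ref{coercive}), the first term is at least $-\delta\langle|\eta|^2\rangle+c\langle|\nabla\eta|^2+|\zeta|^2\rangle$. The third vanishes when $\eta_{\bf R}$ is constant, so by locality it is $O(\sqrt\delta\langle|\nabla\eta|^2+|\zeta|^2\rangle)$.

Expand the density of $\mathcal G$ at ${\bf R}$ about the constant configuration $\eta_{\bf R}$. In the linear term, write each difference $\eta_{{\bf R}'}-\eta_{\bf R}$ as a sum of nearest-neighbor differences, and move the argument of each coefficient to the corresponding cell. This shift and the Taylor remainder are both $O(\sqrt\delta\langle|\nabla\eta|^2\rangle)$. For small $\delta$ we obtain
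\begin{equation}
\mathcal E\geq\Big\langle V(\eta)+\sum_aj_a(\eta)\cdot\nabla_a\eta+c|\nabla\eta|^2+c|\zeta|^2\Big\rangle.\label{master}
\end{equation}
Here $j_a$ is a smooth real one-form on $\mathcal W$, covariant under global phase changes, that vanishes to third order at $\eta=0$.

The bound $|j_a\cdot\nabla_a\eta|\leq\frac c4|\nabla\eta|^2+C|\eta|^6$ already settles the general case. Let $b_*>0$ be the minimum of $b$ on the unit sphere. For every $p/q$, $t_x$, $t_y$ and $g$, the ground energy is
\begin{equation}
\mathcal E_0=-\delta^2/4b_*+O(\delta^3),
\end{equation}
uniformly in $L$, and a $d\times d$ periodic field attains it to this accuracy. Moreover $\langle|\nabla\eta|^2+|\zeta|^2\rangle=O(\delta^3)$, and $\eta_{\bf R}/|\eta_{\bf R}|$ approaches the set of minimizers of $b$ on all but a vanishing fraction of the cells.

The third step removes the term linear in the gradient, in cases (A) and (B). Since the minima of $b$ are nondegenerate, the minimum $V_*$ of $V$ is attained on a set $\mathcal M$ of phase circles, one near each state (\ref{chirp}), with $|\eta|^2\simeq\delta/2b_*$. Each circle is locally unique and hence invariant under $T_xT_y^s$. It therefore lies exactly on the ray (\ref{chirp}). Rescaling $\eta$ by $\sqrt\delta$ shows that
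\begin{equation}
V(\eta)-V_*\geq c(\delta+|\eta|^2)\,\text{dist}(\eta,\mathcal M)^2.\label{well}
\end{equation}

We claim that $j_a$ has no component along $\mathcal M$. Take $\eta_*\in\mathcal M$, let $\Delta_*=\eta_*+w(\eta_*)$, and consider $\eta_{\bf R}=e^{i\theta\cdot{\bf R}}\eta_*$ with $\zeta=0$. The first term in Eq.~(\ref{split}) changes only at order $\theta^2$, so the part of $\mathcal E$ linear in $\theta$ is $\sum_a\theta_aj_a(\eta_*)\cdot i\eta_*$. This field equals $e^{i\theta\cdot{\bf r}/d}[\Delta_*+O(\theta)]$ with a periodic correction. The correction has no first-order effect, because $\Delta_*$ is stationary. Each state (\ref{chirp}) is a translate of one that is even in $l$, so $\Delta_*$ has an inversion center. The energy of $e^{i\theta\cdot{\bf r}/d}\Delta_*$ is then even in $\theta$, which proves the claim.

Let $\pi(\eta)$ be the nearest point of $\mathcal M$. Define $\Phi_a=j_a(\pi(\eta))\cdot[\eta-\pi(\eta)]$, smoothly cut off at a distance $c\sqrt\delta$ from $\mathcal M$. By the claim, $d\Phi_a=j_a$ on $\mathcal M$. The second derivatives of $\Phi_a$ are $O(\delta)$, so
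\begin{equation}
|j_a-d\Phi_a|\leq C(\delta+|\eta|^2)\,\text{dist}(\eta,\mathcal M).
\end{equation}
A lattice difference averages to zero, $\langle\nabla_a\Phi_a\rangle=0$, which implies $\langle d\Phi_a\cdot\nabla_a\eta\rangle=O(\delta\langle|\nabla\eta|^2\rangle)$. By Eqs.~(\ref{sup}) and (\ref{well}), the remaining part obeys
\begin{equation}
|(j_a-d\Phi_a)\cdot\nabla_a\eta|\leq C\delta^{1/4}\big(V-V_*+|\nabla\eta|^2\big).
\end{equation}
Consequently there is a $\delta_0>0$, independent of $L$, such that
\begin{equation}
\mathcal E-V_*\geq c\big\langle V(\eta)-V_*+|\nabla\eta|^2+|\zeta|^2\big\rangle
\end{equation}
for $0<\delta<\delta_0$. A ground state has $\mathcal E\leq V_*$. It must therefore have $\zeta=0$ and a constant $\eta\in\mathcal M$. The ground states are exactly the $d$ or $2d$ lattices $\Delta_*$, and ({\bf 4}) is proved.

{\it Diagonal to axial transition:} The positivity (\ref{positive}) need not survive once there is a Fermi surface. To see what replaces it, we take $n_{\text{B}}=1/3$ and $t_x=t_y=1$, and expand the free energy near $T_c$ for $3\times3$ periodic fields as $g\to0$. The bands are $|\mu|\leq\sqrt3-1$ and $2\leq|\mu|\leq1+\sqrt3$. We put
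\begin{equation}
Z=\mu^2-2,\qquad\hat m=\mu(6-\mu^2)/4,
\end{equation}
and assume $0<|\hat m|<1$. This excludes only the gaps, the band edges and the van Hove energies.

Let $\omega=e^{2\pi i/3}$ and $(D_{mn}u)(x)=\omega^{n(x-m)}u(x+m)$ on $\mathbb C^3$. Equation (\ref{char}) then reads $C_u(m,n)=\langle u,D_{mn}u\rangle$. The three Bloch states at ${\bf k}$ on the Fermi surface are $e^{i{\bf k}\cdot{\bf r}}u(x-a)\omega^{ay}/\sqrt3$, $a\in\mathbb Z_3$. The unit vector $u$ has eigenvalue $-\mu$ for
\begin{equation}
\mathcal H=z_1D_{10}+z_2D_{01}+\text{h.c.},\quad z_1=e^{ik_x},\ z_2=e^{-ik_y},
\end{equation}
and the states at $-{\bf k}$ use $u(-x)$. With $y_j=z_j^3$, the characteristic equation is $\text{Re}(y_1+y_2)=2\hat m$. The projector on $u$ is $(\mathcal H^2-\mu\mathcal H+\mu^2-6)/3Z$. Using $\{D_{10},D_{0,\pm1}\}=-D_{1,\pm1}$, we find
\begin{align}
C_u(1,0)&=\bar z_1(y_1-\mu)/Z,\quad C_u(0,1)=\bar z_2(y_2-\mu)/Z,\nonumber\\
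C_u(1,\pm1)&=-\bar z_1z_2^{\mp1}/Z.\label{Cu}
\end{align}

Let $M$ be the $3\times3$ matrix of $\Delta$ between the states at $\pm{\bf k}$. The leading weak-coupling terms of the free energy have the standard form \cite{Gorkov}
\begin{equation}
\frac{\langle|\Delta|^2\rangle}{g}-\frac\nu3\ln\frac1T\langle\text{Tr}MM^\dag\rangle_F+\frac{\kappa_4\nu}{T^2}\langle\text{Tr}(MM^\dag)^2\rangle_F.
\end{equation}
Here $\nu$ is the density of states per site and spin, $\langle\cdot\rangle_F$ is the Fermi surface average, and $\kappa_4$ is a positive constant. The quadratic term does not mix the three pair momenta. We may thus use the form (\ref{basis}) with an arbitrary unit vector $f\in\mathbb C^3$, for which
\begin{equation}
M_{l+j,l-j}=\eta_lv_j,\quad v_j=\sum_xf(x)\bar u(x-j)\bar u(-x-j).
\end{equation}
Inserting $\bar u(x+m)u(x-m)=\frac13\sum_n\omega^{-nx}C_u(m,n)$ twice gives
\begin{equation}
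C_v({\bf n})=\frac13\sum_{{\bf n}'\in\mathbb Z_3^2}C_{\bar f}({\bf n}')\,C_u({\bf n}+{\bf n}')\,C_u({\bf n}-{\bf n}').\label{conv}
\end{equation}

Only the even part of $f$ contributes to $v$. For even $f$, the nine values of $C_f$ sum to $3$. By Eq.~(\ref{Cu}), $\langle|C_u|^2\rangle_F$ is $1/Z^2$ on the diagonals, and hence $1/2-1/Z^2$ on the axes. Setting ${\bf n}=0$ in Eq.~(\ref{conv}),
\begin{equation}
3\langle|v|^2\rangle_F=1+\frac2{Z^2}+\Big(\frac12-\frac2{Z^2}\Big)\langle f,\mathcal H_0f\rangle,
\end{equation}
where $\mathcal H_0$ is $\mathcal H$ at ${\bf k}=0$. Its even eigenvectors are $f\propto(1+\tau,1,1)$, with eigenvalues $1+\tau$ and $\tau=\pm\sqrt3$. The instability therefore has $\tau=\sqrt3$ in the outer bands, where $Z^2>4$, and $\tau=-\sqrt3$ in the central band, where $Z^2<4$. For this $f$, $|v|^2=\Lambda$ at every point of the Fermi surface, and
\begin{equation}
\ln\frac1{T_c}=\frac1{g\nu\Lambda}+O(1),\quad\Lambda=\frac12+\frac{|1-4/Z^2|}{2\sqrt3}.
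\end{equation}

Equation (\ref{lines}) follows from translation symmetry alone, so it still holds. If $\eta$ has one nonzero component, $M$ has one entry in each row and column. For the other states with $P_\ell=1$, $M$ is circulant up to phases of its rows and columns. In each case $3\,\text{Tr}(MM^\dag)^2=\Lambda^2+2|C_v({\bf n})|^2$, with ${\bf n}$ on an axis for an axial state and on a diagonal for a diagonal state. Using Parseval's identity for $v$, we get
\begin{align}
&b_D:b_x:b_y=(1+S):(2-S):(2-S),\\
&S=\langle|C_v(1,1)|^2+|C_v(1,-1)|^2\rangle_F/\Lambda^2.\nonumber
\end{align}
The values of $C_f$ are $(1+\tau)/4$ on the axes and $(1-\tau)/4$ on the diagonals. Equations (\ref{Cu}) and (\ref{conv}) then give
\begin{equation}
\frac{|C_v(1,\pm1)|}{\Lambda}=\frac{|(\tau-1)y_1y_2^{\pm1}-4+2\mu(y_1+y_2^{\pm1})|}{|(1+\tau)Z^2-4|}.
\end{equation}

Write $y_{1,2}=e^{i(\phi\pm\phi')}$, so that the Fermi surface is $\cos\phi\cos\phi'=\hat m$. The only average we need is $\langle\text{Re}\,y_1\,\text{Re}\,y_2\rangle_F=2I-1$, with $I=\langle\cos^2\phi\rangle_F$. The measure is $d\phi/\sqrt{\cos^2\phi-\hat m^2}$, so $I={\rm E}/{\rm K}$, the ratio of the complete elliptic integrals of modulus $\sqrt{1-\hat m^2}$. The result is
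\begin{equation}
S=\frac{24+12\tau+32(\mu^2+1-\tau)I-4(5-\tau)\mu^2(6-\mu^2)}{[(1+\tau)Z^2-4]^2}.\label{S}
\end{equation}
For $S<1/2$ the six diagonal lattices are selected. For $S>1/2$ the minimizers have $P_\ell=0$ on both diagonals. The unitary changes of basis that implement $SL(2,\mathbb Z_3)$ map any two classes $\ell$ to any other two, so there are again exactly six minimizers. They are the three eigenvectors of $T_x$ and the three of $T_y$.

Equation (\ref{S}) gives $S\to(2-\sqrt3)/4$ at the bottom of the spectrum, in agreement with ({\bf 3}), and also at half filling. It gives $S\to(2+\sqrt3)/4$ at the band edges $|\mu|=2$ and $|\mu|=\sqrt3-1$. The vortex rows therefore change direction in the lowest band, and on each side of half filling in the central band.

The axial phase is not a narrow one. In the central band the denominator of Eq.~(\ref{S}) is at most $48$. Since $\cos^2\phi+\cos^2\phi'\geq2|\hat m|$, we have $I\geq|\hat m|$, and the numerator is at least
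\begin{equation}
24-12\sqrt3+8|\mu|(6-\mu^2)(2-|\mu|)\Big(\frac{1+\sqrt3}2-|\mu|\Big).\nonumber
\end{equation}
The product is log-concave and exceeds $23$ at both $|\mu|=1/4$ and $|\mu|=\sqrt3-1$. Hence $S>1/2$ on the whole interval between them. This establishes ({\bf 5}). Axial order is one of the phases allowed by symmetry \cite{SWS,Balents}, and Eq.~(\ref{S}) says where the HH model realizes it. It can be carried by a single pair momentum, so the coexistence of momenta found in Ref.~\cite{ZUO} depends on the filling. The two orientations have different Bragg peaks and can be told apart by imaging.

All of these results belong to the BCS theory of Ref.~\cite{ZUO}, without Hartree terms or fluctuations. Point ({\bf 5}) concerns the GL expansion on the $3\times3$ cell and is not a statement of global minimality. We have not estimated $\delta_0$ or the threshold in case (B). For isotropic hopping and $d\geq4$ we have reduced the problem to minimizing the quartic form (\ref{quartic}), which we have not solved.

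\end{document}
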